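# A short proof of the BMO and VMO theorems for Bergman commutators on strongly pseudoconvex domains of class $C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Huo, Lanzani, Palencia and Wagner characterized the symbols $b$ for which the commutator $[b,P]$ with the Bergman projection of a $C^2$ strongly pseudoconvex domain is bounded or compact on $L^p$. We give a short proof that uses no integral representation formulas, no dyadic structures and no global kernel estimates. An identity for two projections turns the Donnelly–Fefferman inequality into a weighted $L^2$ bound for $P$. Interpolation and Cauchy's estimate then give the commutator bound on every $L^p$.

## 1. Introduction

Let $D\subset\mathbb C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. Let $P$ be its Bergman projection and $K$ its Bergman kernel. Let $F(z,v)$ be the Kobayashi metric, $d$ the associated length distance, and $E(a,r)=\{z:d(a,z)<r\}$. We write $|A|$ for Lebesgue measure, $\langle f\rangle_A$ for the mean of $f$ over $A$, and $\|\cdot\|_p$ for both the norm and the operator norm of $L^p=L^p(D)$.

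Given $q\ge2$, put
$$
\operatorname{osc}_r b(a)=\big\langle\,|b-\langle b\rangle_{E(a,r)}|^q\,\big\rangle_{E(a,r)}^{1/q},
\qquad
\|b\|_{\mathrm{BMO}^q_r}=\sup_{a\in D}\operatorname{osc}_r b(a).
$$
A function $b\in\mathrm{BMO}^q_r$ belongs to $\mathrm{VMO}^q_r$ if $\operatorname{osc}_r b(a)\to0$ as $a\to\partial D$. (For $b\in L^q$, this limit already implies $b\in \mathrm{BMO}^q_r$.)

For $b\in L^2$, the commutator $[b,P]f=bPf-P(bf)$ is defined for $f\in L^\infty$. Boundedness and compactness on $L^p$ refer to its continuous extension.

**Theorem.** *Let $1<p<\infty$, $q=\max(p,p')$, $r>0$ and $b\in L^2$.*

1. *$[b,P]$ is bounded on $L^p$ if and only if $b\in\mathrm{BMO}^q_r$. Moreover $\|[b,P]\|_p\approx\|b\|_{\mathrm{BMO}^q_r}$, with constants depending only on $D,p,r$.*
2. *$[b,P]$ is compact on $L^p$ if and only if $b\in\mathrm{VMO}^q_r$.*

This contains Theorems 1.1 and 1.2 of [HHLPW]. They state that, for $q\ge2$ and $b\in L^q$, the commutator is bounded (compact) on $L^p$ for all $q'\le p\le q$ if and only if $b\in \mathrm{BMO}^q_r$ ($b\in\mathrm{VMO}^q_r$), and that $\|[b,P]\|_p\lesssim\|b\|_{\mathrm{BMO}^q_r}$. Sufficiency follows from our Theorem by Hölder's inequality, since $\max(p,p')\le q$. For necessity take $p=q$.

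### Previous work

Such characterizations are due to Békollé, Berger, Coburn and Zhu [BBCZ] for symmetric domains and $p=2$, and to Zhu [Zh] for the ball. Smooth strongly pseudoconvex domains were treated by Li [Li], Beatrous and Li [BL], and Li and Luecking [LL]. For $p=2$, Zimmer [Zi] treated Hankel operators on a much larger class of domains by $L^2$ estimates for $\bar\partial$.

For $C^2$ boundaries and $p\ne2$, the only proof I know is that of [HHLPW]. Its upper bound uses the Cauchy–Fantappiè projections $T_\varepsilon$ of Lanzani and Stein [LS], their decomposition of $T_\varepsilon^*-T_\varepsilon$, and a Kerzman–Stein equation for commutators. It also uses dyadic systems, the Balogh–Bonk distance estimate, Forelli–Rudin integrals and Schur tests. Its lower bound uses peak functions, spaces of functions at bounded distance from holomorphic functions, and a separate theorem comparing three definitions of BMO and VMO.

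### What is new

The contribution is the proof. It also gives two-sided norm bounds and needs only one exponent for necessity.

The main step is Proposition 3, which treats symbols that are Lipschitz for $d$ without estimating any kernel. It replaces all the machinery just listed for the upper bound, and the only geometry left is the local shape of Kobayashi balls. Compactness follows from the norm bound by a truncation. Both converses follow from one local identity. The comparison theorem of [HHLPW] is neither used nor reproved, apart from the independence of $r$.

Several ideas are borrowed:

- Splitting $b$ into a Lipschitz part and a part with bounded means is from [BBCZ, Zh].
- Differentiating $e^{\lambda\beta}Pe^{-\lambda\beta}$ is due to Coifman, Rochberg and Weiss [CRW].
- Weighted $L^2$ bounds for $P$ were derived from $\bar\partial$-estimates by Berndtsson and Charpentier [BC]; see [MX] for a recent use with holomorphic conjugation.
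- Conjugation by exponentials of Lipschitz functions is familiar from heat kernel theory [Da].
- Expanding the reciprocal of the kernel to get a lower bound is Janson's idea [J].

### Results used without proof

**(LS)** [LS] *$P$ is bounded on $L^s$ for $1<s<\infty$.*

This is also an input to [HHLPW]. We use only this unweighted statement and nothing from its proof.

**(S)** Stein's interpolation theorem [S]. *Let $T_\zeta$ be a bounded holomorphic family of operators on both $L^{p_0}$ and $L^{p_1}$, for $0\le\operatorname{Re}\zeta\le1$. Suppose $\|T_\zeta\|_{p_j}\le M_j$ when $\operatorname{Re}\zeta=j$, for $j=0,1$. If $0<\theta<1$ and $1/p=(1-\theta)/p_0+\theta/p_1$, then $\|T_\theta\|_p\le M_0^{1-\theta}M_1^\theta$.*

**(H)** Hörmander's estimate [H, De]. *Let $\varphi$ be $C^2$ and strictly plurisubharmonic on a pseudoconvex open set $\Omega$. If $u\in L^2(\Omega,e^{-\varphi})$ is locally Lipschitz and orthogonal to the holomorphic functions in that space, then $\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega|\bar\partial u|^2e^{-\varphi}$. Here $\bar\partial u$ is measured in the norm dual to the complex Hessian of $\varphi$.*

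Implied constants depend only on $D$ and on the exponents and Kobayashi radii involved.

## 2. Local geometry

Fix a defining function $\rho\in C^2(\mathbb C^n)$ for $D$ that is strictly plurisubharmonic near $\overline D$. Put $\delta=-\rho$ and $\psi=-\log\delta$. Subscripts on $\rho$ and $\psi$ denote complex derivatives, and $\partial\rho(z)v=\sum\rho_j(z)v_j$. The complex Hessian of $\psi$ is
$$
|v|_z^2:=\sum\psi_{j\bar k}(z)v_j\bar v_k
=\frac{|\partial\rho(z)v|^2}{\delta(z)^2}+\frac{\sum\rho_{j\bar k}(z)v_j\bar v_k}{\delta(z)}
\approx\frac{|\partial\rho(z)v|^2}{\delta(z)^2}+\frac{|v|^2}{\delta(z)}. \tag{1}
$$
The dual norm on $(0,1)$-forms is $|\alpha|_*=\sup\{|\sum\alpha_j\bar v_j|:|v|_z\le1\}$. By (1), $|\bar\partial\psi|_*\le1$.

Let $B(a,t)$ be the ellipsoid $\{z\in\mathbb C^n:|z-a|_a<t\}$. The last form in (1) has determinant $\delta^{-n-1}(\delta+|\partial\rho|^2)\approx\delta^{-n-1}$, so
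$$
|B(a,t)|\approx t^{2n}\delta(a)^{n+1}. \tag{2}
$$
If $z\in B(a,t)$ and $t\le1$, then $|z-a|\lesssim t\,\delta(a)^{1/2}$, and Taylor's formula gives $|\delta(z)-\delta(a)|\lesssim t\,\delta(a)$. Hence there is $t_0>0$, independent of $a$, such that $B(a,t_0)\subset D$ and every $z\in B(a,t_0)$ satisfies
$$
\delta(z)\approx\delta(a),\qquad |z-a|\lesssim\delta(a)^{1/2}. \tag{3}
$$

The next three estimates are classical, and are due to Graham [G], Donnelly and Fefferman [DF], and Hörmander [H], respectively. The Appendix gives short proofs for $C^2$ boundaries.

**Lemma 1.**

(a) $F(z,v)\approx|v|_z$.

(b) *If $u\in L^2$ is locally Lipschitz, then* $\|u-Pu\|_2\le2\,\big\||\bar\partial u|_*\big\|_2$.

(c) $K(a,a)\approx\delta(a)^{-n-1}$.

**Lemma 2.** *If $z\in B(a,t_0)$, then $d(a,z)\lesssim|z-a|_a$. If $z\in E(a,R)$, then $\delta(z)\approx\delta(a)$ and $|z-a|_a\lesssim d(a,z)$.*

*Proof.* Whenever (3) holds, $|\partial\rho(z)v-\partial\rho(a)v|\lesssim\delta(a)^{1/2}|v|$, and so $F(z,v)\approx|v|_z\approx|v|_a$. Integrating over the segment $[a,z]$ proves the first claim.

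Now let $\sigma$ be a path from $a$ to $z$ of Kobayashi length $\ell<R$. By (1) and Lemma 1(a),
$$
|(\log\delta\circ\sigma)'|+\delta(\sigma)^{-1/2}|\sigma'|\lesssim F(\sigma,\sigma').
$$
Integrating the first term, and then the second, shows that (3) holds at every point of $\sigma$. Therefore $|z-a|_a\le\int|\sigma'|_a\lesssim\ell$. ∎

Thus $E(a,R)$ is relatively compact in $D$ and lies between two ellipsoids $B(a,c_R)$ and $B(a,C_R)$. By (2),
$$
|E(a,R)|\approx\delta(a)^{n+1}\approx\delta(z)^{n+1}\qquad(z\in E(a,R)). \tag{4}
$$
For holomorphic $h$ and $s\ge1$, the mean value inequality on $B(a,c_R)$ gives
$$
|h(a)|^s\lesssim\langle|h|^s\rangle_{E(a,R)}. \tag{5}
$$
For $f\ge0$, Fubini's theorem and (4) give
$$
\int_D f\approx\int_D\langle f\rangle_{E(a,R)}\,dV(a). \tag{6}
$$

Below, "$L$-Lipschitz" refers to $d$. If a function is $L$-Lipschitz near each point of a path of length $\ell$, subdivision shows that it changes by at most $L\ell$ along the path. In particular, a locally $L$-Lipschitz function on $D$ is $L$-Lipschitz.

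## 3. Lipschitz symbols

**Proposition 3.** *If $\beta\in L^2$ is $L$-Lipschitz, then $\|[\beta,P]\|_p\lesssim L$ for $1<p<\infty$.*

*Proof.* We may assume that $\beta$ is real. The truncations $\beta_N=\max(-N,\min(\beta,N))$ are $L$-Lipschitz and converge to $\beta$ pointwise and in $L^2$. So $[\beta_N,P]f\to[\beta,P]f$ pointwise for $f\in L^\infty$. By Fatou's lemma we may therefore assume that $\beta$ is bounded.

By Lemma 2, $\beta$ is locally Lipschitz in the Euclidean sense, and $|\bar\partial\beta|_*\lesssim L$ almost everywhere. After rescaling, it suffices to prove $\|[\beta,P]\|_p\lesssim1$ when $|\bar\partial\beta|_*\le1/32$.

Put
$$
P_\lambda=e^{\lambda\beta}Pe^{-\lambda\beta},\qquad\lambda\in\mathbb C .
$$
This is an entire family of idempotent operators on each $L^s$, $1<s<\infty$. Its derivative at $0$ is $[\beta,P]$. Since $\beta$ is real, $\|P_\lambda\|_s$ depends only on $\operatorname{Re}\lambda$.

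*Step 1: $\|P_t\|_2\le2$ for $-1\le t\le1$.* Every $u$ in the range of $P_t$ is $e^{t\beta}$ times a holomorphic function, so $\bar\partial u=tu\,\bar\partial\beta$. Lemma 1(b) gives
$$
\|(I-P)P_t\|_2\le\tfrac1{16}\|P_t\|_2 .
$$
Replace $t$ by $-t$ and take adjoints. Since $P_{-t}^*=P_t$, the same bound holds for $P_t(I-P)$.

Let $A=P_t-P$. Because $P$ and $P_t$ are idempotent,
$$
A+A^2=(I-P)P_t+P_t(I-P).
$$
Hence $x(t)=\|P_t-P\|_2$ satisfies
$$
x\le x^2+\tfrac18(1+x).
$$
This inequality is false for $x=\frac12$. As $x(t)$ is continuous and $x(0)=0$, we conclude that $x(t)<\frac12$ on $[-1,1]$.

*Step 2: interpolation.* Choose $\theta\in(0,1)$ so small that $1/p=(1-\theta)/s+\theta/2$ for some $s\in(1,\infty)$. For fixed $t\in[-1,1]$, apply (S) to $T_\zeta=P_{t\zeta}$. On $\operatorname{Re}\zeta=0$ its $L^s$ norm is $\|P\|_s$, which is finite by (LS). On $\operatorname{Re}\zeta=1$ its $L^2$ norm is at most $2$. This bounds $\|P_{t\theta}\|_p$, and therefore
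$$
\|P_\lambda\|_p\le2^\theta\|P\|_s^{1-\theta}\qquad\text{whenever }|\operatorname{Re}\lambda|\le\theta .
$$
Cauchy's estimate on the circle $|\lambda|=\theta$ now gives $\|[\beta,P]\|_p\le\theta^{-1}2^\theta\|P\|_s^{1-\theta}$. ∎

## 4. Sufficiency

The adjoint of $[b,P]$ is $-[\bar b,P]$, and $b$ and $\bar b$ have the same oscillation. So it is enough to prove the Theorem for $p=q\ge2$, which we assume from now on. Write
$$
m\gamma(a)=\langle|\gamma|^q\rangle_{E(a,r/2)}^{1/q}.
$$

**Lemma 4.** *There is a constant $C_0$ such that every $b\in L^2$ splits as $b=\beta+\gamma$ with the following property. For each $a\in D$, the function $\beta$ is $C_0\operatorname{osc}_rb(a)$-Lipschitz on $E(a,r/2)$, and $m\gamma(a)\le C_0\operatorname{osc}_rb(a)$. If $b$ is real, so is $\beta$.*

*Proof.* Set
$$
\chi_z(w)=\big(r/2-d(z,w)\big)_+,\qquad k_z=\chi_z\Big/\!\int_D\chi_z,\qquad\beta(z)=\int_Dk_z\,b .
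$$
Fix $a$, put $E=E(a,r)$, and let $z,z'\in E(a,r/2)$. The function $\chi_z$ vanishes off $E$ and is at least $r/4$ on $E(z,r/4)$. So $\int\chi_z\approx|E|$ by (4). Also $|\chi_z-\chi_{z'}|\le d(z,z')1_E$. Therefore
$$
k_z\lesssim|E|^{-1}1_E,\qquad|k_z-k_{z'}|\lesssim d(z,z')\,|E|^{-1}1_E .
$$
Since $\beta(z)-\langle b\rangle_E=\int k_z\,(b-\langle b\rangle_E)$, it follows that
$$
|\beta(z)-\langle b\rangle_E|\lesssim\operatorname{osc}_rb(a),\qquad|\beta(z)-\beta(z')|\lesssim d(z,z')\operatorname{osc}_rb(a).
$$
The first inequality and (4) give the bound for $\gamma=(b-\langle b\rangle_E)-(\beta-\langle b\rangle_E)$. ∎

**Lemma 5.** *If $m\gamma\le L$ on $D$, then $\gamma\in L^q$ and $\|[\gamma,P]\|_q\lesssim L$. If $\gamma\in L^q$ has compact support in $D$, then $[\gamma,P]$ is compact on $L^q$.*

*Proof.* Let $1<s\le q$ and let $h$ be holomorphic. By (5) and (4), $|h|^s\lesssim\langle|h|^s\rangle_{E(a,r)}$ on $E(a,r/2)$. So (6) and Hölder's inequality give
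$$
\int_D|\gamma h|^s\approx\int_D\langle|\gamma h|^s\rangle_{E(a,r/2)}\,dV(a)\lesssim L^s\int_D\langle|h|^s\rangle_{E(a,r)}\,dV(a)\approx L^s\int_D|h|^s .
$$
Taking $h=1$ shows that $\gamma\in L^q$. Taking $h=Pf$ and using (LS) gives $\|\gamma P\|_q+\|\bar\gamma P\|_{q'}\lesssim L$. Since $[\gamma,P]=\gamma P-(\bar\gamma P)^*$, the first claim follows.

If $\gamma\in L^q$ has compact support, Montel's theorem shows that $\gamma P$ is compact on $L^q$ and $\bar\gamma P$ is compact on $L^{q'}$. The same formula then gives the second claim. ∎

**Boundedness.** Let $b\in\mathrm{BMO}_r^q$ and $L=C_0\|b\|_{\mathrm{BMO}^q_r}$. In Lemma 4, $\beta$ is $L$-Lipschitz and $m\gamma\le L$. By Lemma 5, $\beta=b-\gamma\in L^2$. Proposition 3 and Lemma 5 now give
$$
\|[b,P]\|_q\lesssim\|b\|_{\mathrm{BMO}^q_r}.
$$

**Compactness.** Let $b\in\mathrm{VMO}^q_r$. We may assume that $b$ is real. Split $b=\beta+\gamma$ as above, and let $\varepsilon>0$. By Lemma 2 there is a nonempty compact set $X\subset D$ that contains $E(a,r)$ whenever $C_0\operatorname{osc}_rb(a)>\varepsilon$. Put
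$$
\tau=d(\cdot,X),\qquad\beta_1=\max\big(-2\varepsilon\tau,\ \min(\beta,2\varepsilon\tau)\big),\qquad\gamma_1=\gamma1_{D\setminus X}.
$$
Then $m\gamma_1\le\varepsilon$ on $D$, and $|\beta_1|\le|\beta|$. Near every point not in the interior of $X$, the function $\beta$ is $\varepsilon$-Lipschitz, so $\beta_1$ is $2\varepsilon$-Lipschitz there. Since $\beta_1=0$ on $X$, it is $2\varepsilon$-Lipschitz on $D$. Proposition 3 and Lemma 5 give
$$
\|[\beta_1+\gamma_1,P]\|_q\lesssim\varepsilon .
$$

Following a path until it first meets $X$ shows that $|\beta|\le M+\varepsilon\tau$, where $M=\max_X|\beta|$. So $\beta_1=\beta$ wherever $\tau\ge M/\varepsilon$. Hence $b-\beta_1-\gamma_1$ has compact support and lies in $L^q$, and its commutator is compact by Lemma 5. Thus $[b,P]$ is a norm limit of compact operators. ∎

## 5. Necessity

**Lemma 6.** *There is $r_0=r_0(D)>0$ such that, if $T=[b,P]$ is bounded on $L^q$, then*
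$$
\operatorname{osc}_{r_0}b(a)\lesssim\|1_{E(a,r_0)}T\|_q\qquad(a\in D).
$$

*Proof.* Choose complex affine coordinates $\zeta$ with $|\zeta(z)|=|z-a|_a$. For $z,w\in B(a,t_0)$ write
$$
\delta(a)^{n+1}K(z,w)=H_a\big(\zeta(z),\overline{\zeta(w)}\big).
$$
The function $H_a$ is holomorphic on a product of two balls of radius $t_0$. Lemma 1(c), (3) and the inequality $|K(z,w)|^2\le K(z,z)K(w,w)$ give $|H_a|\lesssim1$ and $H_a(0,0)\gtrsim1$.

By Cauchy's estimates there is $t>0$, independent of $a$, such that $|H_a|\gtrsim1$ on the polydisc of radius $2t$ about $0\in\mathbb C^{2n}$. On that polydisc,
$$
\frac1{H_a(\xi,\eta)}=\sum_{\mu,\nu}c_{\mu\nu}(\xi/t)^\mu(\eta/t)^\nu,\qquad|c_{\mu\nu}|\lesssim2^{-|\mu|-|\nu|}.
$$
By Lemma 2, choose $r_0$ independent of $a$ with $E:=E(a,r_0)\subset B(a,t)$. The functions $e_\mu=(\zeta/t)^\mu1_E$ satisfy $|e_\mu|\le1_E$. For $z,w\in E$ we have, with uniform convergence,
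$$
1=\delta(a)^{n+1}\sum c_{\mu\nu}\,e_\mu(z)\,K(z,w)\,\overline{e_\nu(w)}.
$$
Multiply by $b(z)-b(w)$ and average over $w\in E$:
$$
b-\langle b\rangle_E=\frac{\delta(a)^{n+1}}{|E|}\sum c_{\mu\nu}\,e_\mu\,T\overline{e_\nu}\qquad\text{on }E .
$$
Take $L^q(E)$ norms. The claim follows from (4), $\|e_\nu\|_q\le|E|^{1/q}$ and $\sum|c_{\mu\nu}|\lesssim1$. ∎

Lemma 6 gives $\|b\|_{\mathrm{BMO}^q_{r_0}}\lesssim\|T\|_q$. As $a\to\partial D$ we have $|E(a,r_0)|\to0$, so multiplication by $1_{E(a,r_0)}$ tends to $0$ strongly on $L^q$, and hence uniformly on compact subsets of $L^q$. If $T$ is compact, it follows that $\|1_{E(a,r_0)}T\|_q\to0$. Thus $b\in\mathrm{VMO}^q_{r_0}$.

It remains to change the radius. We claim that, for any $r,r_0>0$,
$$
\operatorname{osc}_rb(a)\lesssim S:=\sup_{E(a,r+r_0)}\operatorname{osc}_{r_0}b. \tag{7}
$$
Split $b=\beta+\gamma$ by Lemma 4 with radius $r_0$. Each point of $E(a,r)$ is joined to $a$ inside this ball by a path of length less than $r$. So $|\beta-\beta(a)|\lesssim S$ on $E(a,r)$. Applying (6) to $|\gamma|^q1_{E(a,r)}$ gives
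$$
\int_{E(a,r)}|\gamma|^q\lesssim\int_{E(a,r+r_0)}\langle|\gamma|^q\rangle_{E(z,r_0/2)}\,dV(z)\lesssim S^q|E(a,r)| .
$$
Since $\operatorname{osc}_rb(a)\le2\langle|b-\beta(a)|^q\rangle_{E(a,r)}^{1/q}$, this proves (7).

By (7), $\|b\|_{\mathrm{BMO}^q_r}\lesssim\|b\|_{\mathrm{BMO}^q_{r_0}}$. Since $\delta\approx\delta(a)$ on $E(a,r+r_0)$, it also gives $\mathrm{VMO}^q_{r_0}\subset\mathrm{VMO}^q_r$. The Theorem is proved. ∎

## Appendix. Proof of the classical estimates in Lemma 1

**(a)** For $v\neq0$, the map $\zeta\mapsto z+t_0\zeta v/|v|_z$ sends the unit disc into $D$. So $F(z,v)\le|v|_z/t_0$.

Conversely, let $\phi$ map the unit disc holomorphically into $D$, with $\phi(0)=z$ and $\phi'(0)=v$. We must show that $|v|_z\lesssim1$. For some $c=c(D)>0$, the function $\rho-c|\cdot-z|^2$ is plurisubharmonic on $D$. Hence the mean of $\delta\circ\phi+c|\phi-z|^2$ over the circle $|\zeta|=\frac12$ is at most $\delta(z)$. Cauchy's formula gives $|v|^2\lesssim\delta(z)$.

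By Taylor's formula, the function $f=2\operatorname{Re}\big(\partial\rho(z)(\phi-z)\big)$ satisfies
$$
|f|\le\delta(z)+\delta\circ\phi+C|\phi-z|^2 .
$$
So the mean of $|f|$ over the same circle is $\lesssim\delta(z)$. The first Fourier coefficient of $f$ there is $\frac12\partial\rho(z)v$. Thus $|\partial\rho(z)v|\lesssim\delta(z)$, and $|v|_z\lesssim1$ by (1).

**(b)** We follow [BC]. The set $\Omega=\{\delta>\eta\}$, for small $\eta>0$, is pseudoconvex, and $\psi$ is bounded on it. Write $u=h+w$ on $\Omega$, with $h$ holomorphic and $w$ orthogonal to the holomorphic functions in $L^2(\Omega,e^{-\psi/2})$. Then $we^{\psi/2}$ is orthogonal to them in $L^2(\Omega,e^{-\psi})$. By (H) and $|\bar\partial\psi|_*\le1$,
$$
\|w\|_{L^2(\Omega)}\le\big\||\bar\partial u+\tfrac12w\,\bar\partial\psi|_*\big\|_{L^2(\Omega)}\le\big\||\bar\partial u|_*\big\|_2+\tfrac12\|w\|_{L^2(\Omega)} .
$$
We may assume $|\bar\partial u|_*\in L^2$. Extend $w$ by zero and take a weak limit $w_0$ along a sequence $\eta\to0$. Then $u-w_0$ is holomorphic on $D$, so $\|u-Pu\|_2\le\|w_0\|_2\le2\big\||\bar\partial u|_*\big\|_2$.

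**(c)** The mean value inequality gives $K(a,a)\le|B(a,t_0)|^{-1}\lesssim\delta(a)^{-n-1}$. Since $K(a,a)\ge1/|D|$, it suffices to prove the lower bound when $\delta(a)$ is small. Put
$$
g(z)=\delta(a)-\partial\rho(a)(z-a)-\tfrac12\sum\rho_{jk}(a)(z_j-a_j)(z_k-a_k).
$$
By Taylor's formula and strict plurisubharmonicity, there are $c,\eta>0$, independent of $a$, such that
$$
2\operatorname{Re}g(z)\ge\delta(a)+\delta(z)+c|z-a|^2\qquad(z\in D,\ |z-a|\le2\eta).
$$
For such $z$, the definition of $g$ then gives $|\partial\rho(a)(z-a)|\lesssim|g(z)|$. By (1), $|g(z)|\gtrsim\delta(a)(1+|z-a|_a)$.

Fix a smooth cutoff $\chi$ that equals $1$ on $\{|z|\le\eta\}$ and is supported in $\{|z|<2\eta\}$. Let
$$
u(z)=\chi(z-a)\big(\delta(a)/g(z)\big)^{n+1}.
$$
Then $u(a)=1$. By (2), and because $|g|\gtrsim1$ where $\bar\partial u\neq0$,
$$
\|u\|_2^2\lesssim\int_{\mathbb C^n}(1+|z-a|_a)^{-2n-2}\,dV(z)\lesssim\delta(a)^{n+1},\qquad|\bar\partial u|_*\lesssim\delta(a)^{n+1}.
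$$
For small $\delta(a)$, the function $u-Pu$ is holomorphic on $B(a,t_0)$. The mean value inequality and (b) give $|1-Pu(a)|\lesssim\delta(a)^{(n+1)/2}$. Hence, for small $\delta(a)$,
$$
\tfrac14\le|Pu(a)|^2\le K(a,a)\|u\|_2^2\lesssim K(a,a)\,\delta(a)^{n+1}.\qquad∎
$$
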